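# A short proof of Sobolev regularity for planar absolute minimizers, for all positive exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be a planar absolute minimizer for a locally strongly convex $C^{1,1}$ Hamiltonian $H$ with $H(0)=\min H=0$. Fa, Miao and Zhou proved a quantitative $W^{1,2}_{\rm loc}$ estimate for $H(Du)^\alpha$ when $\alpha$ exceeds a threshold depending on $H$. We give a short proof that also removes the threshold. It uses one divergence-free vector field and one energy comparison.

## 1. Introduction

We write $\lambda\le D^2H\le\Lambda$ on a convex open set if $H-\frac\lambda2|p|^2$ and $\frac\Lambda2|p|^2-H$ are convex there. Throughout, $H:\mathbb R^2\to\mathbb R$ satisfies:

**(H)** $H(0)=\min H=0$, and on each disc $\lambda\le D^2H\le\Lambda$ for some constants $0<\lambda\le\Lambda<\infty$ depending on the disc.

Such an $H$ is $C^{1,1}_{\rm loc}$ and has compact sublevel sets. Let $\lambda_H(R)$ and $\Lambda_H(R)$ be the limits, as $T\downarrow R$, of the best constants $\lambda,\Lambda$ on $\{H<T\}$.

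A locally Lipschitz function $u$ on a domain $\Omega\subset\mathbb R^2$ is an *absolute minimizer* if
$$\|H(Du)\|_{L^\infty(O)}\le\|H(D\psi)\|_{L^\infty(O)}$$
whenever $O\Subset\Omega$ is open, $\psi\in C(\overline O)\cap W^{1,\infty}_{\rm loc}(O)$, and $\psi=u$ on $\partial O$. The associated *Aronsson equation* is
$$\mathscr A_H[u]:=D^2u\,DH(Du)\cdot DH(Du)=0.$$

### Results

**Theorem 1.** *Assume (H). Let $u$ be an absolute minimizer in $\Omega$, or a continuous viscosity solution of $\mathscr A_H[u]=0$, and put $h=H(Du)$. Then $h^\alpha\in W^{1,2}_{\rm loc}(\Omega)$ for every $\alpha>0$. For $V\Subset U\Subset\Omega$, set*
$$R=\|h\|_{L^\infty(U)},\qquad K=\Lambda_H(R)/\lambda_H(R),\qquad d=\operatorname{dist}(V,\partial U).$$
*Then, with an absolute constant $C$,*
$$\int_V|D(h^\alpha)|^2\le \frac{C\,K(K+\alpha)}{d^2}\int_U h^{2\alpha}.\tag{1}$$

The proof also gives a companion result. The distributional Hessian determinant is defined by
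$$\langle-\det D^2u,\phi\rangle=\frac12\int\big(|Du|^2\Delta\phi-D^2\phi\,Du\cdot Du\big).\tag{2}$$
For smooth functions it agrees with the pointwise determinant.

**Theorem 2.** *In the same setting, $DH(Du)\cdot D(h^\alpha)=0$ a.e. for every $\alpha>0$. Moreover, $\mu=-\det D^2u$ is a nonnegative Radon measure, and*
$$\mu\ge\frac{2}{\Lambda_H(R)}|D\sqrt h|^2\,dx\quad\text{in }U,\qquad \mu(V)\le \frac C{d^2}\int_U|Du|^2.$$

### Previous work

For $H=\frac12|p|^2$, Koch, Zhang and Zhou [KZZ] proved $|Du|^\alpha\in W^{1,2}_{\rm loc}$ for all $\alpha>0$, together with the conclusions of Theorem 2. They observed that this is sharp as $\alpha\to0$: for Aronsson's solution $|x_1|^{4/3}-|x_2|^{4/3}$, one has $\log|Du|\notin W^{1,2}_{\rm loc}$. Versions for $p$-harmonic approximations and further determinant estimates are in [LL, DPZZ]. Xu [X] recently proved $C^{1,1/3}$ regularity and discreteness of the critical set of nonconstant solutions. All these results concern the Euclidean Hamiltonian.

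For general $H$, the best result and the only proof I know are those of Fa, Miao and Zhou [FMZ, Theorem 1.1]. They define a number $\tau=\tau_H(R)\in(0,\frac12]$. For $\alpha>\frac12-\tau$ they prove $h^\alpha\in W^{1,2}_{\rm loc}(U)$, and they prove (1) with $K(K+\alpha)$ replaced by
$$\frac{\alpha^2(\alpha+1)}{(\alpha+\tau-\frac12)^2}K^2.$$
Since $\tau\le\frac12$, this coefficient is at least $(1+\alpha)K^2\ge K(K+\alpha)$. Thus Theorem 1 contains their theorem, including its dependence on all parameters. Theorems 1 and 2 also contain their other main results, with $\tau$ replaced by its largest possible value $\frac12$.

### What is new

The range $\alpha>0$ for every $H$ satisfying (H) is new, as is the constant independent of $\tau$. Like [KZZ, FMZ], we use Evans's exponential approximation [E]. There are two simplifications.

1. The proof in [FMZ] computes the divergence of $(b\cdot D)b-(\operatorname{div}b)b$, where $b=DH(Dv)$, and relates it to $D[H(Dv)]$ through determinant identities. We divide this field by $|b|^2$. It becomes the rotated gradient of the angle of $b$, so its divergence is zero. The proof of Theorem 1 then needs no determinant identities, no analysis at critical points, and no function $\tau_H$.

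2. We obtain strong convergence of the approximating gradients directly from minimality. This replaces the Moser iteration and the integral flatness estimates of [FMZ]. It also lets us smooth $H$ at the same time, so one approximating sequence replaces their two successive approximations.

Pairing the speed of a planar flow with its angle is the classical idea behind the hodograph method; see [Al, Ar] for $p$-harmonic functions. The second integration by parts in Section 2 follows the pattern of [KZZ, FMZ].

### Results used

Apart from elementary Sobolev space theory, we use three background facts.

**(A) Classical solvability** [GT, §11.3, with interior Schauder theory]. Let $F\in C^\infty(\mathbb R^2)$ with $D^2F>0$, and let $B$ be a disc. For smooth boundary data, which on a disc satisfy the bounded slope condition, the Dirichlet problem for $\operatorname{div}DF(Dv)=0$ has a solution $v\in C^2(\overline B)\cap C^\infty(B)$. By convexity, $v$ minimizes $\int_BF(Dv)$ among Lipschitz functions with the same boundary values.

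**(B) Uniqueness** [ACJS, Theorem 2.1]. Under (H), two absolute minimizers in $B$ that are continuous on $\overline B$ and agree on $\partial B$ are equal.

**(C) Comparison with cones** [ACJS, Theorem 4.8]. Put $C_a(x)=\max_{H(p)\le a}p\cdot x$. Under (H), a bounded continuous function $u$ on $\Omega$ is an absolute minimizer if, for all open $O\Subset\Omega$, $a\ge0$ and $x_0\notin O$, both
$$u(x)-C_a(x-x_0)\quad\text{and}\quad -u(x)-C_a(x_0-x)$$
attain their maxima over $\overline O$ on $\partial O$.

Fact (C) is needed only to show that viscosity solutions are absolute minimizers, which we do in Section 6. Matrix norms below are operator norms.

## 2. The estimate for smooth solutions

Let $G\in C^\infty(\mathbb R^2)$ satisfy $D^2G>0$ and $\min G=0$. Let $m>0$, and let $v\in C^\infty(B)$ solve
$$\operatorname{div}\big(e^{mG(Dv)}DG(Dv)\big)=0.\tag{3}$$
In this section we write
$$h=G(Dv),\qquad b=DG(Dv),\qquad A=D^2G(Dv).$$
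On the open set $\{h>0\}=\{b\neq0\}$, put
$$n=\frac b{|b|},\qquad P=\frac{2h}{|b|^2}A.$$

If $\lambda\le D^2G\le\Lambda$ on $\{G\le t\}$, then
$$2\lambda h\le|b|^2\le2\Lambda h,\qquad \frac\lambda\Lambda I\le P\le\frac\Lambda\lambda I\qquad\text{on }\{0<h\le t\}.\tag{4}$$
Indeed, the flow $\dot p=-DG(p)$ preserves $\{G\le t\}$ and converges to the minimum point of $G$. Along it, $G$ decreases at rate $|DG|^2$, while $|DG|^2$ decreases at rate $2D^2G\,DG\cdot DG$. Integrating in time gives $2\lambda G\le|DG|^2\le2\Lambda G$, and hence (4).

**Proposition 3.** *Let $\alpha,\sigma>0$, $w=h^\alpha$ and $\phi\in C_c^\infty(B)$. Then*
$$
\begin{aligned}
&\int_{\{h>\sigma\}}\phi^2\Big(PDw\cdot Dw+2mh\,(n\cdot Dw)^2\Big)\\
&\qquad\le4\int_{\{h>\sigma\}}w^2\Big[\Big(|P|+\frac{2\alpha^2}{m\sigma}\Big)|D\phi|^2+\alpha|\phi||D^2\phi|\Big].
\end{aligned}\tag{5}
$$

*Proof.* On $\{h>0\}$ define $k=(n\cdot D)n$, which is orthogonal to $n$, and
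$$Y=k-(\operatorname{div}n)\,n=2k-\operatorname{div}(n\otimes n).\tag{6}$$
Locally write $n=(\cos\theta,\sin\theta)$, and let $\perp$ denote rotation by $\pi/2$. Then $k=(n\cdot D\theta)n^\perp$ and $\operatorname{div}n=n^\perp\cdot D\theta$. Therefore $Y=(D\theta)^\perp$, and
$$\operatorname{div}Y=0.$$

The chain rule gives $Dh=D^2v\,b$ and $(b\cdot D)b=A\,Dh$. Equation (3) says that $\operatorname{div}b=-m\,b\cdot Dh$. When we substitute $b=|b|n$ in $(b\cdot D)b-(\operatorname{div}b)b$, the derivatives of $|b|$ cancel. Hence
$$|b|^2Y=(b\cdot D)b-(\operatorname{div}b)b=A\,Dh+m(b\cdot Dh)b.$$
Since $Dw=\alpha w\,Dh/h$, we obtain
$$2\alpha w\,Y=PDw+2mh\,(n\cdot Dw)n,\qquad 2\alpha w|k|\le|PDw|.\tag{7}$$
The inequality holds because $k$ is the component of $Y$ orthogonal to $n$.

Put $f=(w^2-\sigma^{2\alpha})_+$ and $\zeta=\phi^2$. The function $f\zeta$ is Lipschitz and has compact support in $\{h>0\}$. Test $\operatorname{div}Y=0$ with it, insert (6), and integrate by parts once more:
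$$
\begin{aligned}
\int\zeta\,Y\cdot Df&=-\int f\,Y\cdot D\zeta\\
&=-2\int f\,k\cdot D\zeta-\int(n\cdot Df)(n\cdot D\zeta)-\int f\,D^2\zeta\,n\cdot n.
\end{aligned}
$$
Here $0\le f\le w^2$, $Df=2wDw\,\mathbf 1_{\{h>\sigma\}}$ a.e., and $-D^2\zeta\,n\cdot n\le2|\phi||D^2\phi|$. Multiply by $\alpha$ and use (7). Writing $J$ for the left side of (5), we get
$$J\le\int_{\{h>\sigma\}}\Big[\big(2|PDw|+4\alpha|n\cdot Dw|\big)\,w|\phi||D\phi|+2\alpha w^2|\phi||D^2\phi|\Big].$$
Since $|PDw|^2\le|P|\,PDw\cdot Dw$, Young's inequality gives
$$
\begin{aligned}
2|PDw|\,w|\phi||D\phi|&\le\tfrac12\phi^2PDw\cdot Dw+2|P|w^2|D\phi|^2,\\
4\alpha|n\cdot Dw|\,w|\phi||D\phi|&\le mh\,\phi^2(n\cdot Dw)^2+\frac{4\alpha^2}{mh}w^2|D\phi|^2.
\end{aligned}
$$
The first terms on the two right sides together integrate to $J/2$. Absorbing them proves (5). ∎

## 3. Strong convergence by comparison

In this section assume, in addition to (H), that
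$$0<\lambda_0\le D^2H\le\Lambda_0<\infty\quad\text{on all of }\mathbb R^2.\tag{8}$$
Let $\eta_m$ be a standard even mollifier supported in $B_{1/m}(0)$, and set
$$H_m=H*\eta_m-\min(H*\eta_m).$$
Then $H_m$ satisfies (8) and $\min H_m=0$. Since $0\le H*\eta_m-H\le\Lambda_0/m^2$ and $DH$ is Lipschitz, we have $H_m\to H$ and $DH_m\to DH$ uniformly on $\mathbb R^2$.

**Proposition 4.** *Let $u$ be an absolute minimizer in a neighbourhood of a closed disc $\overline B$. There are solutions $v_m\in C^\infty(B)$ of (3), with $G=H_m$, such that along a subsequence*
$$Dv_m\to Du,\qquad h_m:=H_m(Dv_m)\to H(Du)\qquad\text{in }L^q(B)\text{ for every }q<\infty.$$

*Proof.* **Step 1: weak limits.** For large $m$, let $v_m$ be given by (A), with $F=e^{mH_m}$ and boundary values $u*\eta_m$. The functions $u*\eta_m$ are uniformly Lipschitz on $\overline B$, so minimality gives
$$\int_Be^{mh_m}\le|B|e^{mM}$$
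with $M$ independent of $m$. By Hölder's inequality, $\int_Be^{h_m}\le|B|e^M$. Thus $h_m$ and $Dv_m$ are bounded in every $L^q(B)$, $q<\infty$. Along a subsequence,
$$v_m\to v\ \text{ uniformly on }\overline B,\qquad Dv_m\rightharpoonup Dv,\quad h_m\rightharpoonup g\ \text{ in }L^2(B).$$
We have $v=u$ on $\partial B$, and $H(Dv)\le g$ by convexity.

For any measurable $E\subset B$,
$$\int_Ee^{mh_m}\le|B|e^{m(a+o(1))}\quad\Longrightarrow\quad g\le a\ \text{ a.e. in }E.\tag{9}$$
Indeed, if $E'\subset E$ has positive measure, Jensen's inequality bounds the mean of $h_m$ on $E'$ by $a+o(1)+m^{-1}\log(|B|/|E'|)$. In particular $g\le M$, so $v$ is Lipschitz.

**Step 2: comparison.** Let $O\Subset B$ be open, let $\psi\in C(\overline O)\cap W^{1,\infty}_{\rm loc}(O)$, and suppose $a=\|H(D\psi)\|_{L^\infty(O)}<\infty$. We claim that
$$v\le\psi\ \text{ on }\partial O\quad\Longrightarrow\quad g\le a\ \text{ a.e. in }O\cap\{v>\psi\}.\tag{10}$$
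Fix $\varepsilon>0$. For large $m$, the set $O_m=O\cap\{v_m>\psi+\varepsilon\}$ is compactly contained in $O$ and contains $E=O\cap\{v>\psi+2\varepsilon\}$. Replacing $v_m$ by $\psi+\varepsilon$ on $O_m$ gives a Lipschitz competitor. Hence
$$\int_Ee^{mh_m}\le\int_{O_m}e^{mh_m}\le\int_{O_m}e^{mH_m(D\psi)}\le|B|e^{m(a+o(1))}.$$
Apply (9) and let $\varepsilon\to0$ to get (10). In the same way, $v\ge\psi$ on $\partial O$ implies $g\le a$ a.e. in $O\cap\{v<\psi\}$.

**Step 3: the limit is $u$.** If $\psi=v$ on $\partial O$, Step 2 gives $H(Dv)\le g\le a$ a.e. in $O\cap\{v\ne\psi\}$. On $\{v=\psi\}$ we have $Dv=D\psi$ a.e. Thus $v$ is an absolute minimizer, and $v=u$ by (B).

**Step 4: the convergence is strong.** Almost every $x_0\in B$ is both a point of differentiability of $u$ and a Lebesgue point of $g$. Fix such a point and $\delta>0$. For small $r$, the function
$$\psi(x)=u(x_0)+Du(x_0)\cdot(x-x_0)+\delta\big(|x-x_0|-r/2\big)$$
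satisfies $u\le\psi$ on $\partial B_r(x_0)$, while $u>\psi$ near $x_0$. By (10),
$$g\le\max_{|p-Du(x_0)|\le\delta}H(p)\quad\text{a.e. near }x_0.$$
The same bound therefore holds for $g(x_0)$. Letting $\delta\to0$ shows that $g\le H(Du)$ a.e. Strong convexity now gives
$$
\begin{aligned}
\frac{\lambda_0}2\int_B|Dv_m-Du|^2&\le\int_B\big[H(Dv_m)-H(Du)-DH(Du)\cdot(Dv_m-Du)\big]\\
&\longrightarrow\int_B\big[g-H(Du)\big]\le0.
\end{aligned}
$$
So $Dv_m\to Du$ and $h_m\to H(Du)$ in measure. The bounds of Step 1 give convergence in every $L^q(B)$, $q<\infty$. ∎

Steps 1–3 follow the usual argument that limits of integral minimizers are absolute minimizers; compare [BJW]. Step 4 shows that the same comparison also gives strong convergence.

## 4. Proof of Theorem 1 for absolute minimizers

Fix $U\Subset\Omega$ and $T>R=\|h\|_{L^\infty(U)}$, where again $h=H(Du)$. Let $\lambda,\Lambda$ be the best constants on $\{H<T\}$. It suffices to prove (1) with $K=\Lambda/\lambda$ and then let $T\downarrow R$.

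**Reduction to (8).** Choose $\rho$ with $\{H\le T\}\subset B_\rho(0)$, and a smooth compactly supported cutoff $0\le\chi\le1$ equal to $1$ on $B_{2\rho}(0)$. Put
$$\widetilde H=\chi H+N(|p|-\rho)_+^2.$$
The Hessian of $(|p|-\rho)_+^2$ lies between $0$ and $2I$, and is at least $I$ for $|p|\ge2\rho$. Hence $\widetilde H$ satisfies (H) and (8) for large $N$.

It equals $H$ on $\overline{B_\rho(0)}$, and by convexity it exceeds $T$ outside that disc. Thus $\min(\widetilde H,T)=\min(H,T)$. Since $R<T$, it follows from the definition that $u$ is an absolute minimizer for $\widetilde H$ in $U$. We may therefore assume (8). The constants $\lambda_0,\Lambda_0$ will not appear in the final estimate.

**Passage to the limit.** Fix a disc $B\Subset U$ and a number $t\in(R,T)$. Take $v_m$ from Proposition 4, with associated quantities $h_m,b_m,P_m$.

For large $m$, the $1/m$-neighbourhood of $\{H_m\le t\}$ lies in $\{H<T\}$. So $\lambda\le D^2H_m\le\Lambda$ on $\{H_m\le t\}$, and (4) holds with these constants on $\{0<h_m\le t\}$.

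On $\{h_m>t\}$, (4) and (8) give $|P_m|\le\Lambda_0/\lambda_0$. The measure of this set tends to zero, and $h_m^{2\alpha}\to h^{2\alpha}$ in $L^1(B)$. Consequently
$$\int_{\{h_m>t\}}|P_m|\,h_m^{2\alpha}\to0.$$

For $0<\sigma<t$, put
$$w_m=\big(\min\{\max\{h_m,\sigma\},t\}\big)^\alpha,\qquad W_\sigma=\max\{h,\sigma\}^\alpha.$$
Then $w_m\to W_\sigma$ in $L^2(B)$, and $Dw_m=D(h_m^\alpha)\mathbf 1_{\{\sigma<h_m<t\}}$ a.e. Proposition 3 and (4) give, for every $\phi\in C_c^\infty(B)$,
$$
\begin{aligned}
&\limsup_{m\to\infty}\int_B\phi^2\Big(\frac1K|Dw_m|^2+\frac m\Lambda(b_m\cdot Dw_m)^2\Big)\\
&\qquad\le4\int_Bh^{2\alpha}\big(K|D\phi|^2+\alpha|\phi||D^2\phi|\big).
\end{aligned}\tag{11}
$$
Thus $w_m\rightharpoonup W_\sigma$ in $W^{1,2}_{\rm loc}(B)$. The bound is independent of $\sigma$, and $W_\sigma\to h^\alpha$ uniformly as $\sigma\to0$. By weak compactness and lower semicontinuity, $h^\alpha\in W^{1,2}_{\rm loc}(B)$ and
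$$\int_B\phi^2|D(h^\alpha)|^2\le4K\int_Bh^{2\alpha}\big(K|D\phi|^2+\alpha|\phi||D^2\phi|\big).\tag{12}$$

**Covering.** Take the squares of a grid of side $d/4$ that meet $V$. The concentric discs of radius $d/2$ are compactly contained in $U$, and their overlap is bounded by an absolute constant. On each disc apply (12) with a cutoff that equals $1$ on the square and satisfies $|D\phi|^2+|\phi||D^2\phi|\le C/d^2$. Summing gives (1). ∎

## 5. Proof of Theorem 2 for absolute minimizers

We keep the notation of Section 4.

**Orthogonality.** By (11), $b_m\cdot Dw_m\to0$ in $L^2_{\rm loc}(B)$. Also $b_m\to DH(Du)$ strongly and $Dw_m\rightharpoonup DW_\sigma$ weakly in $L^2_{\rm loc}(B)$. Hence $DH(Du)\cdot DW_\sigma=0$ a.e. Letting $\sigma\to0$ gives $DH(Du)\cdot D(h^\alpha)=0$ a.e.

**The determinant.** Write $v=v_m$, $b=b_m$ and $A=D^2H_m(Dv_m)$. Equation (3) reads
$$\operatorname{tr}\big((A+m\,b\otimes b)D^2v\big)=0.$$
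The coefficient matrix is positive definite, so $-\det D^2v\ge0$ everywhere.

At a point of $\{\sigma<h_m<t\}$, choose orthonormal coordinates with $b=|b|e_1$. Eliminating $v_{22}$ with the equation and using (4), we find
$$
\begin{aligned}
-\det D^2v&=v_{12}^2+\frac{2A_{12}}{A_{22}}v_{11}v_{12}+\frac{A_{11}+m|b|^2}{A_{22}}v_{11}^2\\
&\ge v_{12}^2-2K|v_{11}v_{12}|+\frac{2m\sigma}{K}v_{11}^2\\
&\ge(1-o(1))(v_{11}^2+v_{12}^2).
\end{aligned}
$$
Here $o(1)\to0$ as $m\to\infty$, uniformly in the point. For $\alpha=\frac12$ we have, at the same point,
$$|Dw_m|^2=\frac{|b|^2}{4h_m}(v_{11}^2+v_{12}^2)\le\frac\Lambda2(v_{11}^2+v_{12}^2).$$
Therefore $-\det D^2v_m\ge(1-o(1))\frac2\Lambda|Dw_m|^2$ a.e. in $B$.

The distribution (2) is continuous under $L^2$ convergence of gradients. Test with a nonnegative function, and let $m\to\infty$ and then $\sigma\to0$. This gives $\mu\ge\frac2\Lambda|D\sqrt h|^2\,dx$ on each disc $B\Subset U$, hence on $U$ by a partition of unity. Letting $T\downarrow R$ gives the stated lower bound.

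In particular, $\mu$ is a nonnegative distribution, and so a Radon measure. The upper bound follows from (2) with a nonnegative $\phi\in C_c^\infty(U)$ that equals $1$ on $V$ and satisfies $|D^2\phi|\le C/d^2$. ∎

## 6. Viscosity solutions

The following lemma completes the proofs of both theorems. For $H\in C^2$ it is in [GWY]. Since our $H$ is only $C^{1,1}_{\rm loc}$, we give the proof, which uses the familiar concave perturbation of a cone (compare [CEG]).

**Lemma 5.** *Under (H), a continuous viscosity solution of $\mathscr A_H[u]=0$ is an absolute minimizer.*

*Proof.* Restricting to relatively compact subdomains, we may assume that $u$ is bounded. We verify the first condition in (C). The second follows by considering $-u$ and $H(-\,\cdot)$.

Suppose that $c=C_a(\cdot-x_0)$ satisfies
$$\max_{\overline O}(u-c)>\max_{\partial O}(u-c).\tag{13}$$
Shrinking $O$, and increasing $a$ slightly if it is zero, we may assume $x_0\notin\overline O$ and $a>0$.

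First, $c$ is $C^{1,1}$ near $\overline O$. For a unit vector $e$, the gradient $p=DC_a(e)$ is the unique maximizer in the definition of $C_a(e)$. It satisfies $H(p)=a$ and $DH(p)=se$, where $0<s\le L:=\max_{\{H\le a\}}|DH|$. If $p'$ corresponds to $e'$, strong convexity with $\lambda=\lambda_H(a)$ gives
$$e\cdot(p-p')\ge\frac\lambda{2L}|p-p'|^2.$$
Adding the symmetric inequality yields $|p-p'|\le(L/\lambda)|e-e'|$, as required.

Differentiating $H(Dc)=a$ gives $D^2c\,DH(Dc)=0$ a.e., and convexity gives $Dc\cdot DH(Dc)\ge a$. For $\psi=c-\frac\varepsilon2c^2$ we have
$$D^2\psi=(1-\varepsilon c)D^2c-\varepsilon\,Dc\otimes Dc,\qquad DH(D\psi)=DH(Dc)+O(\varepsilon).$$
Hence, for small $\varepsilon>0$,
$$\mathscr A_H[\psi]\le-\varepsilon a^2+O(\varepsilon^2)\le-\tfrac12\varepsilon a^2\quad\text{a.e. near }\overline O.$$
Fix such an $\varepsilon$, small enough that (13) also holds with $\psi$ in place of $c$.

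Since $D^2\psi$ is bounded and $DH(D\psi)$ is continuous,
$$\mathscr A_H[\psi*\eta_j]-\mathscr A_H[\psi]*\eta_j\to0\quad\text{uniformly on }\overline O.$$
For large $j$, the function $u-\psi*\eta_j$ therefore has an interior maximum at which $\mathscr A_H[\psi*\eta_j]<0$. This contradicts the definition of a viscosity subsolution. ∎

**Remark.** The constant in (1) stays bounded as $\alpha\to0$. Hence $\mathbf 1_{\{h>0\}}=\lim_{\alpha\to0}h^\alpha$ belongs to $W^{1,2}_{\rm loc}(\Omega)$, and so is a.e. constant. For every $H$ satisfying (H), a nonconstant absolute minimizer on a planar domain therefore has $Du\ne0$ almost everywhere.
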